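\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of the harmonic descent asymptotics]{A short proof of the asymptotics for the harmonic descent chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The harmonic descent recursion $h_{n-1}x_n=\sum_{i<n}x_i/(n-i)$ governs the number of clades of a given size in Aldous's critical beta-splitting tree. Brandenberger, Chin and Mossel showed that the solution started from a single positive value $x_k$ decreases to its limit $x$ at rate $n^{-\gamma_*+o(1)}$, and gave further estimates in which $k$ may grow. We give a short, elementary and self-contained proof of all five parts of their theorem. A telescoping sum and the partial fractions of a rational function express $x_n$ as a constant plus a series of positive decreasing terms. Four parts are read off from this series, and the fifth follows from two linear inequalities. The argument also determines $x_n-x$ up to absolute constants for all $n\ge 2k$.
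\end{abstract}

\maketitle

\section{Introduction}

Aldous~\cite{A96} proposed the critical beta-splitting tree as a model for the shapes of phylogenetic trees; see~\cite{AJ2} for a survey. Many of its statistics lead to the following recursion. Write $h_m=1+\frac12+\dots+\frac1m$, fix $k\ge2$, take $x_1=\dots=x_{k-1}=0$ and $x_k>0$, and set
\begin{equation}\label{eq:rec}
x_n=\frac1{h_{n-1}}\sum_{i=1}^{n-1}\frac{x_i}{n-i}\qquad\text{for } n>k.
\end{equation}
The purpose of this paper is to give a simple proof of the main theorem of Brandenberger, Chin and Mossel on this sequence.

\begin{thm}[{\cite[Theorem 1.1]{BCM}}]\label{thm:main}
The following hold for $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*)]
\item\label{it:mono} The sequence $(x_n)_{n\ge k}$ is strictly decreasing, and so has a limit $x$.
\item\label{it:long} If $n>k$, then $x_n-x\le\frac{2}{\log2}\cdot\frac{kx_k}{n-k}$.
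\item\label{it:short} Fix $c>2$ and $\ell\in\mathbb N$, and put $d_\ell=1-\frac1{c+1}-2^{-\ell}$. Once $k$ is large enough, $x_{k+m}\le\frac{c^\ell x_k}{mh_k}$ whenever $1\le m\le k^{d_\ell}$.
\item\label{it:fixed} If $k$ is fixed, then $x_n-x=n^{-\gamma_*+o(1)}$. Here $\gamma_*$ is the unique root in $(1.5,2)$ of
\[
F(\gamma):=\sum_{i=1}^\infty\left(\frac1i-\frac{i}{(i+1)(i+1-\gamma)}\right).
\]
\item\label{it:growing} For each $\epsilon>0$ there are constants $0<c(k,\epsilon)<C(k,\epsilon)=O_\epsilon(x_kk^{0.01})$ such that, for $k=o(n/\log^3n)$,
\[
c(k,\epsilon)(n/k)^{-\gamma_*-\epsilon}\le x_n-x\le C(k,\epsilon)(n/k)^{-\gamma_*+\epsilon}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives more. In~\ref{it:long}, the factor $2k/\log2$ can be replaced by $h_{k-1}$. Part~\ref{it:short} comes from a single inequality~\eqref{eq:short}, valid for all $1\le m<k$. Part~\ref{it:growing} holds for all $n>k$, with $\epsilon=0$ and $C=7x_k$.
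\end{rem}

All parts except~\ref{it:short} follow from one formula. To state it, extend the harmonic numbers to real $z\ne-1,-2,\dots$ by
\begin{equation}\label{eq:H}
H(z)=\sum_{s=1}^\infty\left(\frac1s-\frac1{s+z}\right),
\qquad\text{so that}\qquad
H'(z)=\sum_{s=1}^\infty\frac1{(s+z)^2}.
\end{equation}
Both series converge locally uniformly, and $H(m)=h_m$ for integers $m\ge0$. For each $j\ge1$, the function $H$ increases from $-\infty$ to $+\infty$ on $(-j-1,-j)$, so it has exactly one zero $-\gamma_j$ there. Put $\gamma_0=0$ and $w_j=1/H'(-\gamma_j)$. The term $s=j+1$ of $H'(-\gamma_j)$ is at least $1$, so
\begin{equation}\label{eq:roots}
j\le\gamma_j<j+1\quad\text{and}\quad 0<w_j\le1\qquad\text{for all } j\ge0.
\end{equation}
Finally, for real $t\ge0$ and integers $m\ge i\ge2$, let
\begin{equation}\label{eq:R}
R_t(m,i)=\frac1{i-1+t}\prod_{r=i}^{m-1}\frac r{r+t}.
\end{equation}
This quantity is positive and decreasing in $t$.

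\begin{prop}\label{prop:series}
For all $n>k\ge2$,
\begin{equation}\label{eq:series}
x_n=h_{k-1}x_k\sum_{j=0}^\infty w_jR_{\gamma_j}(n,k).
\end{equation}
\end{prop}

The term $j=0$ is the limit $x$. The term $j=1$ is the main error, and $\gamma_1=\gamma_*$.

\subsection{Beta-splitting tree model}

In the critical beta-splitting tree, a clade with $m\ge2$ leaves divides into clades with $i$ and $m-i$ leaves with probability proportional to $1/(i(m-i))$. The clade sizes along the path from the root to a uniform leaf form the \emph{harmonic descent chain}, which moves from $m$ to $i<m$ with probability $1/(h_{m-1}(m-i))$. Let $a(n,k)$ be the probability that this chain visits $k$ when started from $n$. Conditioning on the first step gives $a(n,k)=x_n/x_k$. With $a(k)=\lim_n a(n,k)$, our estimate~\eqref{eq:sharp} therefore says that
\[
a(n,k)-a(k)=\Theta\left(\frac{\log k}{k}\Big(\frac kn\Big)^{\gamma_*}\right)
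\qquad\text{uniformly in } k\ge2 \text{ and } n\ge2k.
\]

Aldous and Pittel~\cite{AP} proved that the limit exists and conjectured the monotonicity. The value $a(k)=6h_{k-1}/(\pi^2(k-1))$ is derived in~\cite{AJL,Iks,AJ3}. The role of $H$ and its zeros was discovered by Aldous and Janson~\cite{AJ3,AJ4}; in their notation, $H(z)=\psi(1+z)-\psi(1)$ and $\gamma_j=1-s_j$. Using exchangeable partitions, they write $a(n,k)$ as an integral against the potential measure of a subordinator. Mellin inversion then gives $a(n,k)-a(k)=O(n^{-\gamma_1})$ for fixed $k$~\cite[Proposition 4.1 and Theorem 1.9]{AJ4}.

Two recent papers are closest to ours. Svihla~\cite[Theorem 2.1]{Svi} applies Rice's contour integral to a formula from~\cite{AJ4}. This yields the right side of~\eqref{eq:series} as an asymptotic expansion for $k=o(\sqrt n)$, and with it~\ref{it:fixed} and the equality $\gamma_*=\gamma_1$. Chorbadzhiyska, Minchev and Savov~\cite[Theorem 2.4]{CMS} use the theory of meromorphic L\'evy processes~\cite{KKP} to expand the potential density as an exact series of exponentials with positive coefficients, which they apply to the mean height of a leaf. Inserting their series into the Aldous--Janson integral and integrating term by term gives~\eqref{eq:series}. We therefore do not claim the formula itself as new. Our contribution is its direct derivation from~\eqref{eq:rec}, the deduction of the monotonicity and the uniform estimates from it, and the proof of~\ref{it:short}.

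\subsection{Proof ideas}

The recursion~\eqref{eq:rec} is a triangular linear system. One telescoping sum shows that its matrix is $H(D)$, where $D$ is bidiagonal and the matrix $(D+tI)^{-1}$ has the entries~\eqref{eq:R}. Solving the system thus amounts to expanding $1/H$ in partial fractions. We do this for the partial sums of~\eqref{eq:H}, which are rational functions, and pass to the limit. The coefficients are positive because these functions increase between their poles. The same telescoping sum justifies the limit and proves~\ref{it:long}.

Both steps have a classical background, although we use no result from it. The matrix $-D$ generates a pure death chain, so the first step is an algebraic form of the subordinator representation in~\cite{GP,Iks,AJ3}. The second is the rational case of the fact that the reciprocal of a complete Bernstein function is a Stieltjes function~\cite[Chapter 7]{SSV}. For~\ref{it:short} we use a standard device of renewal theory, which is to multiply a convolution by its index.

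The proof in~\cite{BCM} passes to a recursion for consecutive differences. It estimates the coefficients of that recursion, applies the Euler--Maclaurin formula with the help of a calculus inequality proved in an appendix, and runs several inductions, including a double induction for~\ref{it:short}. None of these steps is needed here. Compared with the route through~\cite{AJ4,Svi,CMS}, we need no infinite tree or subordinator, and no transform inversion, contour integral or Mittag-Leffler expansion.

\subsection{Organization}

Section~\ref{sec:series} proves Proposition~\ref{prop:series}, and sections~\ref{sec:mono}--\ref{sec:exponent} take the parts of Theorem~\ref{thm:main} in order. We do not revisit the other results of~\cite{BCM}, namely the general monotonicity criterion and the central limit theorems.

\section{Proof of the main theorem}

\subsection{Series representation}\label{sec:series}

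We start by writing the weights $1/(m-i)$ of the recursion in terms of the products~\eqref{eq:R}.

\begin{lem}\label{lem:tele}
For integers $m>i\ge2$, we have $\displaystyle\sum_{s=1}^\infty R_s(m,i)=\frac1{m-i}$.
\end{lem}

\begin{proof}
Let $P(t)=\prod_{r=i}^{m-1}\frac r{r+t}$. By~\eqref{eq:R},
\[
P(s-1)=(m-1+s)R_s(m,i)\qquad\text{and}\qquad P(s)=(i-1+s)R_s(m,i).
\]
Hence $(m-i)R_s(m,i)=P(s-1)-P(s)$. Now sum over $s\ge1$, using $P(0)=1$ and $P(s)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
Fix $n>k$. All matrices below are lower triangular, with rows and columns indexed by $k,\dots,n$. Let $H_M$ be the sum of the first $M$ terms of the series for $H$.

\smallskip\noindent\emph{Step 1: the matrix of the recursion.}
Let $A(m,m)=h_{m-1}$, and let $A(m,i)=-1/(m-i)$ for $m>i$. By~\eqref{eq:rec}, $A$ maps the column vector $(x_k,\dots,x_n)$ to $(h_{k-1}x_k,0,\dots,0)$. Thus
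\begin{equation}\label{eq:inverse}
x_n=h_{k-1}x_k\,A^{-1}(n,k).
\end{equation}
Let $D(m,m)=m-1$ and $D(m,m-1)=-(m-1)$, with all other entries zero. For $t\ge0$, the entries of $(D+tI)^{-1}$ on and below the diagonal are $R_t(m,i)$. Indeed, $(i-1+t)R_t(i,i)=1$, and
\begin{equation}\label{eq:step}
(m-1+t)R_t(m,i)=(m-1)R_t(m-1,i)\qquad\text{for } m>i.
\end{equation}
It follows that
\begin{equation}\label{eq:HD}
H_M(D):=\sum_{s=1}^M\left(\frac1sI-(D+sI)^{-1}\right)\longrightarrow A\qquad\text{as } M\to\infty.
\end{equation}
On the diagonal this says $H(m-1)=h_{m-1}$, and below the diagonal it is Lemma~\ref{lem:tele}.

\smallskip\noindent\emph{Step 2: partial fractions.}
The function $H_M$ is a ratio of two polynomials of degree $M$, and it tends to $h_M$ at infinity. Like $H$, it vanishes at $\gamma_{0,M}:=0$ and at one point $-\gamma_{j,M}\in(-j-1,-j)$ for each $1\le j<M$. This accounts for $M$ distinct zeros, so they are all simple and there are no others. Therefore
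\begin{equation}\label{eq:pf}
\frac1{H_M(z)}=\frac1{h_M}+\sum_{j=0}^{M-1}\frac{w_{j,M}}{z+\gamma_{j,M}},
\qquad\text{where } w_{j,M}=\frac1{H_M'(-\gamma_{j,M})}.
\end{equation}
As in~\eqref{eq:roots}, we have $0<w_{j,M}\le1$. The matrix $D$ is diagonalizable, having the distinct positive eigenvalues $k-1,\dots,n-1$. Since~\eqref{eq:pf} holds at each of them, it holds with $D$ in place of $z$. We take the $(n,k)$ entry, to which the term $I/h_M$ contributes nothing:
\begin{equation}\label{eq:finite}
H_M(D)^{-1}(n,k)=\sum_{j=0}^{M-1}w_{j,M}R_{\gamma_{j,M}}(n,k).
\end{equation}

\smallskip\noindent\emph{Step 3: the limit $M\to\infty$.}
As $A$ is invertible, \eqref{eq:HD} shows that the left side of~\eqref{eq:finite} tends to $A^{-1}(n,k)$. For fixed $j\ge1$ and $M>j$, we have $H_M'\ge1$ on $(-j-1,-j)$, so $|\gamma_{j,M}-\gamma_j|\le|H_M(-\gamma_j)|\to0$. Since $H_M'\to H'$ locally uniformly, we also get $w_{j,M}\to w_j$ for every $j\ge0$. The $j$th term of~\eqref{eq:finite} lies between $0$ and $R_j(n,k)$, which is summable in $j$ by Lemma~\ref{lem:tele}. Dominated convergence and~\eqref{eq:inverse} now give~\eqref{eq:series}.
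\end{proof}

\subsection{Monotonicity}\label{sec:mono}

The coefficients in~\eqref{eq:series} are positive, so monotonicity can be checked one term at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:mono}]
First, $x_{k+1}=x_k/h_k<x_k$. For $n>k$, passing from $n$ to $n+1$ multiplies the $j$th term of~\eqref{eq:series} by $n/(n+\gamma_j)$, by~\eqref{eq:step}. This factor equals $1$ for $j=0$ and is less than $1$ for $j\ge1$. Hence $0<x_{n+1}<x_n$.
\end{proof}

\subsection{Long-term error estimate}

To bound the terms with $j\ge1$, we round each $\gamma_j$ down to $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:long}]
By~\eqref{eq:roots} and Lemma~\ref{lem:tele},
\[
0<\sum_{j=1}^\infty w_jR_{\gamma_j}(n,k)\le\sum_{j=1}^\infty R_j(n,k)=\frac1{n-k}.
\]
The term $j=0$ of~\eqref{eq:series} does not depend on $n$, so it equals the limit $x$. Consequently
\begin{equation}\label{eq:long}
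x_n-x=h_{k-1}x_k\sum_{j=1}^\infty w_jR_{\gamma_j}(n,k)\le\frac{h_{k-1}x_k}{n-k}.
\end{equation}
This implies~\ref{it:long}, because $h_{k-1}\le k$.
\end{proof}

Since $w_0=6/\pi^2$ and $R_0(n,k)=1/(k-1)$, this also recovers the known value of the limit.

\subsection{Short-term error estimate}

Here we work directly with~\eqref{eq:rec}. Summing the recursion bounds $\sum_{i\le m}x_{k+i}$, and multiplying it by the index turns this into a pointwise bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:short}]
Fix $1\le m<k$. Put $y_i=x_{k+i}$, $S=\sum_{i=0}^my_i$ and $B=\max_{1\le i\le m}iy_i$. Since $h_{k+i-1}\ge h_k$ for $i\ge1$, the recursion gives
\[
h_ky_i\le\sum_{r=1}^i\frac{y_{i-r}}r\qquad\text{for } 1\le i\le m.
\]
Summing over $i$ gives $h_k(S-x_k)\le h_mS$. Multiplying instead by $i=r+(i-r)$ gives
\[
h_k\,iy_i\le\sum_{r=1}^iy_{i-r}+\sum_{r=1}^i\frac{(i-r)y_{i-r}}r\le S+h_mB,
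\]
so $h_kB\le S+h_mB$. Thus $S\le h_kx_k/(h_k-h_m)$ and $B\le S/(h_k-h_m)$. As $my_m\le B$, we obtain
\begin{equation}\label{eq:short}
x_{k+m}\le\frac{x_k}{mh_k}\left(1-\frac{h_m}{h_k}\right)^{-2}\qquad\text{for all } 1\le m<k.
\end{equation}

Now let $1\le m\le k^{d_\ell}$, which forces $m<k$ and $\ell\ge1$. Then $h_m\le1+\log m\le1+d_\ell h_k$, so $1-h_m/h_k\ge1-d_\ell-1/h_k$. Since $h_k\to\infty$, it remains to check that $c^\ell(1-d_\ell)^2>1$. By the AM--GM inequality and $c>2$,
\[
c^\ell\left(\frac1{c+1}+\frac1{2^\ell}\right)^2\ge\frac4{c+1}\Big(\frac c2\Big)^\ell\ge\frac{2c}{c+1}>1.\qedhere
\]
\end{proof}

\subsection{Asymptotic exponent of error}\label{sec:exponent}

The sum in~\eqref{eq:long} is at least its first term, and it decays at least as fast as that term. We combine these two observations with the equality $\gamma_1=\gamma_*$, which is checked in Lemma~\ref{lem:root} below.

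\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:fixed}--\ref{it:growing}]
Write $\gamma=\gamma_1=\gamma_*\in(1,2)$. For $r\ge1$, Bernoulli's inequality gives
\[
\Big(1+\frac1r\Big)^{-\gamma}\le\frac r{r+\gamma}\le1-\frac\gamma{r+2}\le\Big(1-\frac1{r+2}\Big)^\gamma.
\]
Multiplying over $r$, we get for $2\le i\le n$ that
\begin{equation}\label{eq:product}
\Big(\frac in\Big)^\gamma\le\prod_{r=i}^{n-1}\frac r{r+\gamma}\le\Big(\frac{i+1}{n+1}\Big)^\gamma.
\end{equation}
We claim that
\begin{equation}\label{eq:sharp}
\frac{w_1}2\cdot\frac{h_{k-1}x_k}k\Big(\frac kn\Big)^{\gamma}\le x_n-x\le7\cdot\frac{h_{k-1}x_k}k\Big(\frac kn\Big)^{\gamma},
\end{equation}
where the lower bound holds for $n>k$ and the upper bound for $n\ge2k$.

For the lower bound, keep only the term $j=1$ in~\eqref{eq:long}. Then use $k-1+\gamma\le2k$ and~\eqref{eq:product} with $i=k$.

For the upper bound, let $r>k$. Passing from $n=r$ to $n=r+1$ multiplies each term of the sum in~\eqref{eq:long} by at most $r/(r+\gamma)$. Applying~\eqref{eq:long} at $2k$ and~\eqref{eq:product} with $i=2k$, we find
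\[
x_n-x\le(x_{2k}-x)\prod_{r=2k}^{n-1}\frac r{r+\gamma}\le\frac{h_{k-1}x_k}k\Big(\frac{2k+1}{n}\Big)^\gamma.
\]
Since $(2+1/k)^\gamma\le(5/2)^2<7$, this proves~\eqref{eq:sharp}.

For fixed $k$, part~\ref{it:fixed} is immediate from~\eqref{eq:sharp}. For~\ref{it:growing}, note that $x_n-x\le x_k\le4x_k(k/n)^\gamma$ when $k<n<2k$. Together with~\eqref{eq:sharp} and $h_{k-1}\le k$, this shows that the inequalities in~\ref{it:growing} hold for all $n>k$ and all $\epsilon\ge0$, with
\[
c(k,\epsilon)=\frac{w_1h_{k-1}x_k}{2k}\qquad\text{and}\qquad C(k,\epsilon)=7x_k.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:root}
The only root of $F$ in $(1,2)$ is $\gamma_1$, and $\gamma_1>3/2$.
\end{lem}

\begin{proof}
For $1<\gamma<2$, the $i$th term of $F(\gamma)$ equals $\frac1{i(i+1)}+\frac{1-\gamma}{(i+1)(i+1-\gamma)}$. Hence
\[
F(\gamma)=1+\sum_{s=2}^\infty\frac{1-\gamma}{s(s-\gamma)}=\sum_{s=1}^\infty\frac{1-\gamma}{s(s-\gamma)}=\frac{\gamma-1}\gamma H(-\gamma).
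\]
So $F$ is positive on $(1,\gamma_1)$, zero at $\gamma_1$, and negative on $(\gamma_1,2)$. Finally, $(i+1)(i-\frac12)\ge i^2$ for $i\ge1$, strictly so for $i\ge2$. Thus $F(3/2)>0$, and $\gamma_1>3/2$.
\end{proof}

\end{document}
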